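# Exact solution of the phase induced localization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** A phase attached to long-range hopping can change the localization properties of a quasiperiodic chain. Liu, Wei and Wang observed this numerically in a model with exponentially decaying hopping, and estimated its mobility edge at phase $\theta=\pi$. Here we solve the model for every phase and every irrational frequency. We obtain the Lyapunov exponent in closed form, and prove absolutely continuous spectrum in the extended region and Anderson localization with a sharp arithmetic threshold. The critical spectrum at $\theta=0$ has zero measure and is singular continuous. Any nonzero phase removes the critical region and leaves at most one mobility edge, the root of an explicit cubic. At potential strength $V=1$ and decay rate $p$, this edge is $(1+\cos\theta)/\sinh p$.

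**Keywords:** hopping phase, mobility edge, critical states, quasiperiodic

**PACS:** 71.23.Ft, 71.23.An, 72.15.Rn

## I. Introduction

Quasiperiodic lattices can host extended, localized and critical states in one dimension. The basic example is the Aubry-André-Harper model [1], whose transition is understood down to its dependence on the arithmetic of the frequency [2]. It has no mobility edge, since all its states change character at the same coupling.

Exact mobility edges appear when either the hopping [3] or the harmonics of the potential [4] decay exponentially. Both cases were put on a rigorous footing in Ref. [5], and a relative phase in the potential was treated in Ref. [6]. In these models, either the chain or its Aubry dual has only nearest-neighbor hopping.

Whole regions of critical states occur in the extended Harper model, which was solved in Refs. [7, 8]. Gonçalves *et al.* [9] found such regions when the hopping and the harmonics both decay exponentially. They derived the phase boundaries from commensurate approximants, for hopping that is real up to a gauge transformation. Critical regions are known to be sensitive to a mismatch of phases [10]; Ref. [11] discusses this and constructs a short-range model that avoids it.

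Liu, Wei and Wang [12] gave every forward hopping amplitude in the model of Ref. [9] the same phase $\theta$. For $0<\theta<\pi$ this phase cannot be gauged away. Their simulations show a critical region at $\theta=0$, an irregular boundary for $0<\theta<\pi$, and an edge near $\cosh(p)(1-V)$ at $\theta=\pi$. What is the boundary at a general phase, and how large a phase destroys the critical region? In this work we answer both questions and determine the spectral type of each region. To our knowledge, the boundary for $0<\theta<\pi$ was not known, and the spectral types had not been proved for this model at any phase.

## II. Model and results

Consider the operator on $\ell^2(\mathbb Z)$

$$
(H_x\psi)_n=\sum_{l\ge1}e^{-pl}\,(t\psi_{n+l}+\bar t\psi_{n-l})+v(x+n\omega)\psi_n,\qquad v(x)=2s\sum_{l\ge1}e^{-ql}\cos lx. \tag{1}
$$

Here $p,q>0$, $t\ne0$ is complex, $s\neq0$ is real, and $\omega=2\pi\alpha$ with $\alpha$ irrational. The model of Ref. [12] is

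$$
q=p,\qquad t=e^{p+i\theta},\qquad s=Ve^{p}. \tag{2}
$$

The spectrum $\Sigma$ and the integrated density of states $N$ do not depend on the offset $x$. The hopping has symbol $T(k)=2\,\mathrm{Re}\sum_{l\ge1}te^{-pl}e^{ilk}$. The Aubry dual of $H$ has hopping parameters $(s,q)$ and potential $T$, and it has the same $N$. Hats denote dual quantities.

Let $L(E)$ be the Lyapunov exponent, defined in Sec. III. Let $\beta=\limsup_j n_j^{-1}\ln n_{j+1}$, where $n_j$ are the continued fraction denominators of $\alpha$. Almost every $\alpha$, and in particular the golden mean, has $\beta=0$.

For real $E$, put

$$
\zeta=E+s+t,\qquad \eta=\mathrm{Re}\,\zeta,\qquad g=\eta\cosh p-\mathrm{Re}\,t\,\sinh p,
$$

$$
X=\max(|\zeta|,|g|),\qquad Y=\tfrac12\sum_{\pm}\big|(\cosh q\pm1)\zeta-s\sinh q\big|\ge|\zeta|,
$$

$$
\Lambda=X+\sqrt{X^2-|\zeta|^2},\qquad \Gamma=Y+\sqrt{Y^2-|\zeta|^2},\qquad \Delta(E)=\ln\frac{\Lambda}{\Gamma}. \tag{3}
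$$

**Theorem 1.** For every irrational $\alpha$ the following hold.

1. On $\Sigma$, $L=\max(\Delta,0)$ and $\hat L=\max(-\Delta,0)$.
2. For almost every $x$, the spectrum in $\{\Delta<0\}$ is purely absolutely continuous.
3. For almost every $x$, the spectrum in $\{\Delta>\beta\}$ is pure point with exponentially decaying eigenfunctions. If $t\notin\mathbb R$, the spectrum in $\{0<\Delta<\beta\}$ is purely singular continuous.
4. The critical set $\Sigma\cap\{\Delta=0\}$ has zero Lebesgue measure, and has at most four points if $t\notin\mathbb R$. It contains no eigenvalue of $H_x$ if $2x\notin\omega\mathbb Z+2\pi\mathbb Z$. For such $x$ it carries only singular continuous spectrum.

The phase diagram is thus given by the sign of $\Delta$, which we now determine for the parameters (2). It suffices to take $V>0$, because $(V,\theta)\to(-V,\theta+\pi)$ changes $H$ into $-H$. Write $C=\cosh p$, $S=\sinh p$ and $c=\cos\theta$.

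**Theorem 2.** Assume (2), $V>0$ and $0\le\theta<2\pi$.

1. Let $\theta=0$ and $E_c=e^p[\min(1,V)\coth(p/2)-1-V]$. Then $\Delta=0$ on $\Sigma\cap(-\infty,E_c]$. On the rest of $\Sigma$, $\Delta$ has the sign of $V-1$.
2. Let $\theta\ne0$ and $V\le\cos\theta$. Then $\Delta<0$ on all of $\Sigma$.
3. Let $\theta\ne0$ and $V>\cos\theta$. Then on $\Sigma$, $\Delta$ has the sign of $E-E_m$, where
$$
E_m=\frac{e^py_m+\cos\theta}{\sinh p}-e^pV
$$
and $y_m$ is the unique solution $y>1$ of
$$
(V-c)\big[2Cy+(C^2+1)c-S^2V\big]=\sin^2\theta\Big[C^2+\frac{V^2S^2}{y^2-1}\Big]. \tag{4}
$$

At $V=1$ the transition is especially simple. For $\theta=0$ the whole spectrum is critical. For every $\theta\neq0$, Eq. (4) is solved by $y=C$, so

$$
E_m=\frac{1+\cos\theta}{\sinh p}\qquad(V=1). \tag{5}
$$

There is spectrum on both sides of this edge. The measure $dN$ has mean zero and is not a point mass, so $\min\Sigma<0\le E_m$. Also $\max\Sigma\ge\max v=2/(1-e^{-p})>E_m$. When $\beta=0$, an arbitrarily small phase therefore splits a singular continuous spectrum into an absolutely continuous part and a localized part.

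At $\theta=\pi$, Eq. (4) is linear and gives

$$
E_m=\big(\cosh p+\tfrac12e^{-p}\tanh p\big)(1-V). \tag{6}
$$

The estimate in Ref. [12] misses the second term. Equation (6) agrees with the self-duality condition of Ref. [9] at negative hopping, and Theorem 2(1) agrees with the boundaries found there. The results for $\theta\ne0$ depend on the phase only through $\cos\theta$. The exact pairing of phases is thus $\theta\leftrightarrow-\theta$, rather than the pairing $\theta\leftrightarrow\theta+\pi$ suggested in Ref. [12].

## III. Lyapunov exponents and mobility edges

We write $\langle\cdot\rangle$ for the average over $[0,2\pi]$. For an analytic $2\pi$-periodic $2\times2$ matrix function $A$, put $A^{(n)}(x)=A(x+(n-1)\omega)\cdots A(x)$ and $L_A(\varepsilon)=\lim n^{-1}\langle\ln\|A^{(n)}(\cdot+i\varepsilon)\|\rangle$. We use four known results.

**(A)** $L_A(\varepsilon)$ is convex in $\varepsilon$. If $\det A=1$, it is piecewise linear with integer slopes. If moreover $L_A(0)>0$ and $L_A$ is affine near $0$, then $A$ is uniformly hyperbolic [13].

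**(B)** $L_A(0)$ is continuous in $A$ in the analytic topology, even if $\det A$ has zeros [7, 14].

**(C)** Let $A$ be $SL(2,\mathbb R)$-valued and homotopic to a constant, with $L_A(\varepsilon)=0$ for $|\varepsilon|<h$. Suppose that its rotation number $\rho$ satisfies $\|2\rho-m\alpha\|_{\mathbb R/\mathbb Z}\ge\kappa(1+|m|)^{-2}$ for some $\kappa>0$ and all $m\in\mathbb Z$. Then $A$ is analytically conjugate in $PSL(2,\mathbb R)$ to a cocycle of rotations. If $h>\beta$, it is analytically conjugate to a constant rotation.

The first assertion in (C) follows from Avila's almost reducibility theorem [15]; see Theorem 4.2 of Ref. [16]. The second comes from Sec. 4 of Ref. [2]; see Sec. 8 of Ref. [17] for general cocycles. For $\beta=0$ it follows from the first by solving the cohomological equation.

**(D)** The spectral measures of $H_x$ are carried by the energies that admit a nonzero polynomially bounded solution, and these energies are dense in $\Sigma$ (Shnol's theorem [18]).

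**The transfer matrix.** Although the hopping has infinite range, each half of the chain acts on the other through a single number. Define

$$
\xi_n^+=t\sum_{m\ge n}e^{-p(m-n+1)}\psi_m,\qquad \xi_n^-=\sum_{m<n}e^{-p(n-m)}\psi_m .
$$

Then $\xi^+_{n+1}=e^p\xi_n^+-t\psi_n$ and $\xi^-_{n+1}=e^{-p}(\xi_n^-+\psi_n)$. With $w_n=v(x+n\omega)-E$, the eigenvalue equation at site $n$ reads $\xi^+_{n+1}+\bar t\xi_n^-+w_n\psi_n=0$. Eliminating $\psi_n$ gives, for $\xi_n=(\xi_n^+,\xi_n^-)^{\mathsf T}$,

$$
(t-w_n)\,\xi_{n+1}=M(w_n)\,\xi_n,\qquad 
M(w)=\begin{pmatrix}-e^pw&-|t|^2\\ 1&e^{-p}(2\,\mathrm{Re}\,t-w)\end{pmatrix}. \tag{7}
$$

Since $\det M=(t-w)(\bar t-w)$, for real $E$ the transfer matrix is a phase factor times

$$
\mathcal A(x)=\frac{M(v(x)-E)}{|t+E-v(x)|}\in SL(2,\mathbb R).
$$

Its Lyapunov exponent is $L(E)\ge0$. The same construction for the dual gives $\hat M$, $\hat{\mathcal A}$ and $\hat L\geq 0$.

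Summing the series for $v$ and $T$ gives, for a real number $k_0$,

$$
\begin{aligned}
a(x)&:=(\cosh q-\cos x)(t+E-v(x))=\zeta(\cosh q-\cos x)-s\sinh q,\\
\hat a(k)&:=(\cosh p-\cos k)(s+E-T(k))=g-|\zeta|\cos(k+k_0).
\end{aligned} \tag{8}
$$

The zeros of $a$ lie at $\mathrm{Im}\,x=\pm b$ and those of $\hat a$ at $\mathrm{Im}\,k=\pm\hat b$, where

$$
b=\ln(\Gamma/|\zeta|),\qquad \hat b=\ln(\Lambda/|\zeta|).
$$

Both are infinite if $\zeta=0$. Jensen's formula gives

$$
\langle\ln|a|\rangle=\ln\frac\Gamma2,\qquad \langle\ln|\hat a|\rangle=\ln\frac\Lambda2,\qquad \langle\ln(\cosh q-\cos x)\rangle=q-\ln2 .
$$

**Lemma 1.** Let $U(E)=p+q+\int\ln|E-E'|\,dN(E')$. For all real $E$,

$$
L=U-\ln\Gamma,\qquad \hat L=U-\ln\Lambda. \tag{9}
$$

The function $N$ is continuous. Whenever $\mathcal A$ or $\hat{\mathcal A}$ has no real singularity, it is homotopic to a constant and has rotation number $(1-N(E))/2$.

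*Proof.* Let $H^{[n]}$ be the restriction of $H_x$ to the sites $0,\dots,n-1$. Put $D_n=\det(E-H^{[n]})$ and $G_n=(\phi,(E-H^{[n]})^{-1}\phi)$, where $\phi_m=e^{-p(n-m)}$. Start from $D_0=1$ and $G_0=0$. The Schur complement formula gives

$$
D_{n+1}=-(w_n+|t|^2G_n)D_n,\qquad G_{n+1}D_{n+1}=e^{-2p}\big[1+(2\,\mathrm{Re}\,t-w_n)G_n\big]D_n .
$$

By induction, the first column of $M^{(n)}$ is $e^{pn}D_n\,(1,e^pG_n)^{\mathsf T}$.

The off-diagonal entries of $M$ are nonzero constants. Multiplying $M^{(n)}$ by one more factor on either side therefore expresses each of its entries as a bounded combination of at most four quantities $e^{pn}D_m$, with $n\le m\le n+2$ and offset $x$ or $x-\omega$. For nonreal $E$ we have $n^{-1}\ln|D_n|\to\int\ln|E-E'|\,dN$ uniformly in $x$. So the Lyapunov exponent of $M$ is $U-q$ for nonreal $E$. Both sides are subharmonic, hence equal for all $E$, as in Ref. [19].

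Subtracting $\langle\ln|t+E-v|\rangle=\ln\Gamma-q$ gives the first formula in (9). The dual is treated identically. Since $U\ge\ln\Gamma>-\infty$, the measure $dN$ has no atoms.

The upper right entry of $\mathcal A$ is negative, so $\mathcal A$ is homotopic to a constant. We can lift its action on directions so that the angle $\pi/2$ is sent into $(\pi/2,3\pi/2)$. In one step a vector then either stays in its left or right half-plane or advances to the next one. The half-turns of the first column of $\mathcal A^{(n)}$ are thus counted by the sign changes in $D_0,\dots,D_n$. By Jacobi's rule these count the eigenvalues of $H^{[n]}$ above $E$. This gives $2\rho=1-N$ when no $D_n$ vanishes, and continuity in $E$ covers the countably many other energies. ∎

The next lemma uses the complexification method of Refs. [7, 13].

**Lemma 2.** If $b>0$, then $\mathcal A$ is analytic for $|\mathrm{Im}\,x|<b$, and $L_{\mathcal A}(\varepsilon)=L(E)$ for $|\varepsilon|<\min(b,\hat L(E))$. The same holds with the model and its dual exchanged.

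*Proof.* The matrix $\tilde M=(\cosh q-\cos x)M$ is a trigonometric polynomial of degree one, and $\mathcal A=\tilde M/|a|$. The function $|a|$ continues analytically to $|\mathrm{Im}\,x|<b$ as $(a(x)\overline{a(\bar x)})^{1/2}$, with constant logarithmic average. So $f=L_{\tilde M}$ differs from $L_{\mathcal A}$ by a constant on $(-b,b)$, and has integer slopes there by (A). On the whole line $f$ is convex and even, with $f(0)=U-\ln2$.

As $\varepsilon\to+\infty$,

$$
e^{-\varepsilon}\tilde M(x+i\varepsilon)\to-\tfrac12e^{-ix}M(-s-E).
$$

The matrix $M(-s-E)$ has trace $2g$ and determinant $|\zeta|^2$, so its spectral radius is $\Lambda$. By (B), $f(\varepsilon)-\varepsilon\to\ln(\Lambda/2)$.

Suppose the right slope of $f$ at some $\varepsilon_0\in[0,b)$ is nonzero. It is then at least one, so $f(\varepsilon)\ge f(0)+\varepsilon-\varepsilon_0$ for $\varepsilon>\varepsilon_0$. Letting $\varepsilon\to\infty$ gives $\varepsilon_0\ge U-\ln\Lambda=\hat L$, as required.

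For the dual, the limiting matrix is $\hat M(-\bar t-E)$. It has trace $2(\bar\zeta\cosh q-s\sinh q)$ and determinant $\bar\zeta^2$. Its eigenvalues therefore have moduli $\Gamma$ and $|\zeta|^2/\Gamma$, and the same argument applies. ∎

**Proof of Theorem 1(1).** By (9), $L-\hat L=\Delta$. It remains to show that $\min(L,\hat L)=0$ on $\Sigma$.

Let $t\notin\mathbb R$, so that $b>0$. If both exponents are positive at $E$, then Lemma 2 and (A) make $\mathcal A$ uniformly hyperbolic. This persists at nearby energies and excludes polynomially bounded solutions. By (D), $E\notin\Sigma$.

For real $t$ and $E\in\Sigma$, take nonreal $t_j\to t$. The operators converge in norm, so there are $E_j\in\Sigma(t_j)$ with $E_j\to E$. The identity $U=\ln\max(\Lambda,\Gamma)$ passes to the limit by (B), applied to $M$. ∎

**The sign of $\Delta$.** Note that $\Delta$ has the sign of $X-Y$. Suppose $|g|>|\zeta|>0$. Then $Y<X$ exactly when $u=\cosh q-s\sinh q/\zeta$ lies inside the ellipse with foci $\pm1$ and major semiaxis $|g/\zeta|$. Multiply the equation of this ellipse by $g^2(g^2-|\zeta|^2)$. We find that $Y-X$ has the sign of

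$$
P=(g^2-|\zeta|^2)\big(|\zeta|^2\cosh^2q-s\eta\sinh2q-g^2\big)+s^2(g^2-\eta^2)\sinh^2q . \tag{10}
$$

This also holds at $\zeta=0$, by inspection.

If $t\notin\mathbb R$, then $Y>|\zeta|$, so $\Delta=0$ forces $|g|>|\zeta|$ and $P=0$. Now $P$ is a polynomial in $E$ of degree at most four. It is not identically zero, since it equals $(s\sinh q\,\mathrm{Im}\,t)^2$ at the two energies where $|g|=|\zeta|$. This proves the bound of four points in Theorem 1(4).

**Proof of Theorem 2.** Divide $t$, $s$ and $E$ by $e^p$, which leaves $\Delta$ unchanged. In terms of the original energy, $\eta=e^{-p}E+V+c$ and $g=C\eta-Sc$.

Let $\theta=0$. The functions $T+1$ and $(v+V)/V$ are Poisson kernels with minimum $\tanh(p/2)$. Hence $\eta\ge(1+V)\tanh(p/2)$ on $\Sigma$, and there

$$
X=\max(\eta,C\eta-S),\qquad Y=\max(\eta,C\eta-VS).
$$

Both equal $\eta$ when $\eta\le\min(1,V)\coth(p/2)$. Otherwise $X-Y$ has the sign of $V-1$. This proves (1).

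Let $\theta\ne0$, and put $y=S\eta-Cc=S(e^{-p}E+V)-e^{-p}c$. Then

$$
g^2-|\zeta|^2=y^2-1,\qquad g^2-\eta^2=y^2-c^2 .
$$

By (8), $|y|\le1$ means that the rescaled $E+s$ lies in the range of $T$. Since $v+s>0$, the spectrum lies in $y>-1$.

For $|y|\le1$ we have $X=|\zeta|<Y$, so $\Delta<0$. Indeed, $u$ is nonreal if $\theta\ne\pi$, while for $\theta=\pi$ we have $\eta<0$ and $u>1$.

For $y>1$, substitution in (10) gives

$$
\frac{P}{y^2-1}=\sin^2\theta\Big[C^2+\frac{V^2S^2}{y^2-1}\Big]-(V-c)\big[2Cy+(C^2+1)c-S^2V\big].
$$

If $V\le c$, then $\sin\theta\neq0$ and the last bracket is positive, so $P>0$. This proves (2).

If $V>c$, the right side decreases strictly to $-\infty$ on $(1,\infty)$. Its limit at $y=1$ is $+\infty$ for $\theta\ne\pi$, and is $(V+1)[(C-1)^2+S^2V]>0$ for $\theta=\pi$. It therefore changes sign exactly once, which proves (3). ∎

## IV. Extended and localized states

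Let $\mathcal G$ be the set of energies at which $\rho=(1-N(E))/2$ satisfies the Diophantine condition in (C). Since $N$ is continuous, it maps $dN$ to Lebesgue measure on $[0,1]$, so $\mathcal G$ has full $dN$-measure. The measure $dN$ is the $x$-average of the spectral measure at each site. Hence, for almost every $x$, all spectral measures of $H_x$ are carried by $\mathcal G$. We fix such an $x$.

**Proof of Theorem 1(2).** Let $E\in\Sigma\cap\mathcal G$ with $\Delta<0$. Then $L=0$ and $0<\hat L=-\Delta\le b$. By Lemma 2 and (C), the products $\mathcal A^{(n)}$ are uniformly bounded.

Let $\psi=(H_x-E-i\delta)^{-1}e_0$, where $e_0$ is the unit vector at the origin. Equation (7) holds at energy $E+i\delta$ for $n\ne0$, and its one-step matrices differ from those at $E$ by $O(\delta)$. Products of at most $1/\delta$ consecutive ones, and their inverses, are therefore bounded independently of $\delta$. Propagating from $\xi_1$ to the right and from $\xi_0$ to the left gives

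$$
|\xi_0|^2+|\xi_1|^2\lesssim\delta\sum_n|\xi_n|^2\lesssim\delta\|\psi\|^2=\mathrm{Im}\,\psi_0 .
$$

Since $\psi_0=e^p\xi_1^--\xi_0^-$, we get $|\psi_0|^2\lesssim|\psi_0|$. So $\psi_0$ stays bounded as $\delta\downarrow0$.

The singular part of the spectral measure of $e_0$ is carried by the energies where $\mathrm{Im}\,\psi_0\to\infty$. It therefore vanishes on $\{\Delta<0\}$. The same argument applies at every site. ∎

For the localized region we use Aubry duality, following the strategy of Ref. [2]. Given a polynomially bounded solution of $H_x\psi=E\psi$, let $\varphi(k)=\sum_n\psi_ne^{-ink}$, a periodic distribution. The sequence $e^{-imx}\varphi(k+m\omega)$, $m\in\mathbb Z$, solves the dual equation at offset $k$. Let $\hat\xi(k)$ be the vector $\xi_0$ built from this sequence with parameters $(s,q)$. The defining series converge in a Sobolev space of negative order, and in $L^2$ if $\psi\in\ell^2$. Equation (7) becomes

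$$
(s+E-T(k))\,e^{-ix}\hat\xi(k+\omega)=\hat M(T(k)-E)\,\hat\xi(k), \tag{11}
$$

and $\varphi(k)=e^{q-ix}\hat\xi^-(k+\omega)-\hat\xi^-(k)$.

**Proof of Theorem 1(3).** Let $E\in\Sigma\cap\mathcal G$ with $\Delta>\beta$. Then $\hat L=0$ and $L=\Delta\le\hat b$. By Lemma 2 and (C), $\hat{\mathcal A}$ is analytically conjugate to a constant diagonal matrix, by a complex conjugacy of period at most $4\pi$.

After this conjugation, Eq. (11) says that each component of $\hat\xi$ is multiplied by a constant under $k\to k+\omega$. Since $\alpha$ is irrational, such a distribution is zero or a single Fourier mode. Hence $\hat\xi$ and $\varphi$ are analytic. Every polynomially bounded solution at $E$ thus decays exponentially, and (D) gives pure point spectrum in $\{\Delta>\beta\}$.

Now let $t\notin\mathbb R$ and $0<L(E)<\beta$. We apply the sharp Gordon argument of Ref. [2]. Unique ergodicity gives $\|\mathcal A^{(n)}\|\lesssim e^{(L+\delta)n}$ uniformly, for each $\delta>0$. Telescoping then shows that

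$$
\|\mathcal A^{(n)}(x\pm n\omega)-\mathcal A^{(n)}(x)\|\lesssim ne^{(L+\delta)n}\|n\alpha\|_{\mathbb R/\mathbb Z}\to0
$$

along a subsequence of the $n_j$. Put $Q=\mathcal A^{(n)}(x)$. An eigenfunction would give $\xi_0\ne0$ with $Q\xi_0$, $Q^2\xi_0$ and $Q^{-1}\xi_0$ all tending to zero. By the Cayley-Hamilton theorem, one of these has norm at least $|\xi_0|/2$. So there are no eigenvalues.

Finally, by the theorems of Oseledets and Fubini, for almost every $x$ and Lebesgue almost every $E$ with $L(E)>0$, every polynomially bounded solution decays exponentially. There are only countably many eigenvalues, so (D) excludes absolutely continuous spectrum in $\{L>0\}$. ∎

## V. Criticality and zero-measure spectrum

In the critical region $a$ has real zeros, and a hopping phase moves them off the real axis at a linear rate. This puts a corner in $\ln\Gamma$ as a function of $\mathrm{Im}\,t$. We show that such a corner is incompatible with spectrum of positive measure.

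Let $\mathfrak M$ be the von Neumann algebra of bounded covariant families $K=(K_x)$. It has the trace $\tau(K)=\langle(e_0,K_xe_0)\rangle$ and the norm $\|K\|_2=\tau(K^*K)^{1/2}$. For self-adjoint $K$, let $N_K$ be its spectral distribution function with respect to $\tau$, and let $u_K(E)=\int\ln|E-E'|\,dN_K(E')$.

**Lemma 3.** For self-adjoint $K,W\in\mathfrak M$,

$$
\lambda^{-1}\big(u_{K+\lambda W}+u_{K-\lambda W}-2u_K\big)\to0\quad\text{in Lebesgue measure as }\lambda\downarrow0. \tag{12}
$$

*Proof.* For smooth $\chi$, the derivative of $\tau\chi(K_\sigma)$ along $K_\sigma=K'+\sigma(K-K')$ is $\tau[\chi'(K_\sigma)(K-K')]$. Taking the supremum over $|\chi'|\le1$ gives $\|N_K-N_{K'}\|_{L^1}\le\|K-K'\|_2$. Up to a factor $\pi$, the function $u_K-u_{K'}$ is the Hilbert transform of $N_K-N_{K'}$. Kolmogorov's weak-type inequality therefore yields

$$
\big|\{|u_K-u_{K'}|>\kappa\}\big|\lesssim\|K-K'\|_2/\kappa . \tag{13}
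$$

Let $W(\sigma)=e^{i\sigma K}We^{-i\sigma K}$ and $\overline W_R=R^{-1}\int_0^RW(\sigma)\,d\sigma$. Since $W'(\sigma)=i[K,W(\sigma)]$, we have $W-\overline W_R=i[K,Z]$ for a self-adjoint $Z\in\mathfrak M$. By the mean ergodic theorem, $\overline W_R$ converges in $\|\cdot\|_2$ to a bounded self-adjoint element commuting with $K$. Approximate that element by a step function of itself. For any $\delta>0$ we obtain

$$
W=W_0+i[K,Z]+W_1,\qquad [K,W_0]=0,\qquad\|W_1\|_2\le\delta,
$$

where $W_0=\sum_j\mu_j\Pi_j$ has finitely many spectral projections $\Pi_j$.

The operator $K\pm\lambda W$ is then within $\lambda\delta+O(\lambda^2)$, in $\|\cdot\|_2$, of $e^{\mp i\lambda Z}(K\pm\lambda W_0)e^{\pm i\lambda Z}$. Unitary conjugation does not change $u$. By (13), replacing $W$ by $W_0$ changes the quotient in (12) by at most $\kappa$, outside a set of measure $\lesssim\delta/\kappa+O(\lambda)$. Since $\delta$ is arbitrary, it suffices to treat $W_0$.

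For $W_0$ the quotient equals

$$
\sum_{\mu_j\ne0}|\mu_j|\;h_{\lambda|\mu_j|}*\nu_j .
$$

Here $\nu_j(B)=\tau(\Pi_j1_B(K))$, $h(\sigma)=\ln|1-\sigma^{-2}|$ and $h_r=r^{-1}h(\cdot/r)$. The function $h$ is integrable with integral zero.

It follows that $h_r*\nu\to0$ in measure as $r\downarrow 0$, for every finite measure $\nu$. For absolutely continuous $\nu$ the convergence holds in $L^1$. A singular $\nu$ is carried, up to arbitrarily small mass, by a compact null set. The contribution of that set tends to zero in $L^1$ outside any neighborhood of it. ∎

**Proof of Theorem 1(4): zero measure.** Only real $t$ remains to be treated. By (9), $U\ge\ln\max(\Lambda,\Gamma)$ for all parameters and all real energies. On the critical set, $U=\ln\Lambda=\ln\Gamma$. We split this set into two parts.

Suppose first that $Y=|\zeta|$, so that $t+E-v$ has a real zero $x_0$. Take $W=\partial H/\partial(\mathrm{Im}\,t)$, so that $H\pm\lambda W$ has hopping parameter $t\pm i\lambda$. For both signs, $\ln\Gamma$ increases by

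$$
\frac12\Big\langle\ln\Big(1+\frac{\lambda^2}{(t+E-v)^2}\Big)\Big\rangle\gtrsim\lambda,
$$

because $|t+E-v(x)|\le\|v'\|_\infty|x-x_0|$.

Suppose next that $Y>|\zeta|$, so that $Y=|\zeta\cosh q-s\sinh q|$. Take $W=1+v/s$. Adding $\pm\lambda W$ amounts to replacing $(s,E)$ by $(s\pm\lambda,E\mp\lambda)$. This leaves $\zeta$ and $\Lambda$ fixed, so $U$ cannot decrease. For one of the two signs, $Y$ increases by $\lambda\sinh q$, and $\Gamma$ increases by at least as much.

In each case the quotient in (12) has a positive lower limit at every energy under consideration. By Lemma 3, it tends to zero almost everywhere along a subsequence. Both parts are therefore null sets. ∎

**Proof of Theorem 1(4): absence of eigenvalues.** We adapt the duality argument of Refs. [8, 20]. Let $H_x\psi=E\psi$ with $0\ne\psi\in\ell^2$ and $2x\notin\omega\mathbb Z+2\pi\mathbb Z$. We show that $\Delta(E)>0$.

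The matrix $J=\hat M/(s+E-T)$ is real and has determinant one. Let $F\in L^2$ be the matrix whose columns are $\hat\xi$ and its complex conjugate. By (11),

$$
J(k)F(k)=F(k+\omega)\,\mathrm{diag}(e^{-ix},e^{ix}). \tag{14}
$$

By ergodicity, $\hat\xi\ne0$ almost everywhere and $\det F$ is constant. If $\det F=0$, then $\overline{\hat\xi}=\mu\hat\xi$ with $|\mu(k)|=1$, and (14) gives $\mu(k+\omega)=e^{-2ix}\mu(k)$. The Fourier series of $\mu$ then forces $2x\in\omega\mathbb Z+2\pi\mathbb Z$, which is excluded. So $\det F\ne0$ and $F^{-1}\in L^2$.

It follows from (14) that $J\in L^1$. Its lower left entry is $1/(s+E-T)$, so $\hat a$ has no real zero. Thus $\Lambda>|\zeta|$.

Now let $n$ run through the denominators $n_j$. Iterating (14) and using continuity of translations in $L^2$ gives

$$
\mathrm{tr}\,J^{(n)}-2\cos nx\to0\quad\text{in }L^1 .
$$

The function $\ln|\hat a|$ is analytic, so its centered Birkhoff sums of length $n_j$ tend to zero uniformly. Hence $(2/\Lambda)^n\prod_{m<n}\hat a(k+m\omega)=\pm1+o(1)$. The trigonometric polynomial

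$$
(2/\Lambda)^n\,\mathrm{tr}\,(\hat aJ)^{(n)}
$$

therefore differs from a constant by $o(1)$ in $L^1$.

On the other hand, $\hat aJ$ has degree one, and its coefficient of $e^{-ik}$ is $-\frac12\hat M(-\bar t-E)$. The coefficient of $e^{-ink}$ in the polynomial above thus has modulus $\Lambda^{-n}|\mathrm{tr}\,\hat M(-\bar t-E)^n|$. By the eigenvalue computation in Lemma 2, this is at least

$$
\Lambda^{-n}\big[\Gamma^n-(|\zeta|^2/\Gamma)^n\big].
$$

If $\Gamma\ge\Lambda>|\zeta|$, this bound is at least $1-o(1)$, which is a contradiction. Hence $\Delta>0$. ∎

## VI. Summary

We have solved the phase induced localization transition for every hopping phase and every irrational frequency. A single explicit function $\Delta(E)$ gives the Lyapunov exponents and separates the absolutely continuous, critical and localized parts of the spectrum. In the model of Ref. [12] with $V>0$, a critical region exists only at $\theta=0$. At every other phase there is at most one mobility edge, given by Eq. (4).

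The spectrum, the exponents and the edges are the same for all offsets $x$. The spectral types are proved for almost every $x$, and the proofs do not cover the particular offset $x=0$ used in the simulations of Ref. [12]. The multifractal exponents of the critical states also remain to be determined.
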